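\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\MF}{MF}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
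\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\kk}{\mathbf k}
\newcommand{\ii}{\mathrm i}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Knum}{\mathrm K_{\mathrm{num}}}
\newcommand{\Kalg}{\mathrm K_{\mathrm{alg}}}

\title[Non-emptiness of moduli spaces on Kuznetsov components]{Non-emptiness of moduli spaces on Kuznetsov components in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all but finitely many numerical classes in the Kuznetsov component of a smooth odd-dimensional cubic hypersurface are represented by Gepner-semistable objects. The same holds for odd-dimensional quartic double spaces. For smooth hypersurfaces of degree between three and eight and of any dimension at least two, we show that the classes of stable objects include all sufficiently large lattice points of an open cone. For a very general cubic sevenfold, the number of connected components of the moduli space grows faster than any polynomial in the class.
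\end{abstract}

\maketitle

\section{Introduction}

A stability condition on a Kuznetsov component defines a moduli space for each numerical class. The known constructions of stability conditions in high dimensions do not tell which of these spaces contain a point. In this paper, we answer this question for large classes on several families of hypersurfaces, with no upper bound on the dimension and no generality assumption on the equation.

\subsection{Background and motivations}

Toda conjectured that categories of graded matrix factorizations carry stability conditions of Gepner type, for which the grading shift acts by a rotation of phases \cite{Toda}. Wu constructed them on the Kuznetsov components of Fano hypersurfaces of degrees three, four and six and of quartic double fivefolds \cite{Wu}. Aravena, Liu and Tevelev constructed them for hypersurfaces of every degree and for double covers of projective space \cite{ALT}. These stability conditions have mass-Hom bounds, so their semistable objects have proper moduli spaces \cite{HLR}.

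Much less is known about non-emptiness. For cubic threefolds, every nonzero class is represented by a semistable object \cite{LLPZ}. For cubic fourfolds, the semistable classes are determined by deformation to a K3 surface \cite{BLMNPS}. Liu proved non-emptiness for every nonzero class on a general cubic fivefold \cite[Theorem~1.4]{Liu}. The corresponding question for the new stability conditions is left open in the last remark of \cite{Wu}.

The difficulty is that the Kuznetsov component of a cubic $n$-fold has fractional Calabi--Yau dimension $(n+2)/3$. For large $n$, the sign of an Euler characteristic no longer produces extensions in degree one, and deformations can be obstructed. Some semistable objects are obtained by pushforward from a plane cubic section \cite[Proposition~3.1]{Wu}. Their classes fill only a sublattice, whose index is at least $3^{(n-1)/2}$ for the Fermat cubic of odd dimension $n$. The full lattice depends on the algebraic cycles of the hypersurface, and we need an argument which does not require knowing it.

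\subsection{Main results}

We work over $\C$. By a quartic double $n$-fold we mean a double cover of $\PP^n$ branched along a quartic. We write $\sigma=(\cP,Z)$ for the Gepner stability condition, and $M_\sigma(v)$ for the moduli space of semistable objects of numerical class $v$ and of a fixed phase compatible with $Z(v)$.

Our first result concerns the categories of numerical rank two.

\begin{theorem}\label{thm:cubics}
Let $X$ be a smooth cubic hypersurface or a smooth quartic double $n$-fold, of odd dimension $n\geq3$. Then
\[
 M_\sigma(v)\neq\varnothing
\]
for all but finitely many $v\in\Knum(\Ku(X))$.
\end{theorem}

In higher rank, the support property confines the semistable classes to a cone. We prove a statement in the opposite direction. Let $\cC$ be the category of graded matrix factorizations of the equation of $X$. It is equivalent to $\Ku(X)$ if $X$ is Fano and to $\Db(X)$ if $X$ is Calabi--Yau. Let $\Pi\subset\Knum(\cC)_\R$ be the real plane on which the grading shift has eigenvalues $e^{\pm2\pi\ii/d}$, where $d$ is the degree of the equation. Fix a norm on $\Knum(\cC)_\R$.

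\begin{theorem}\label{thm:cone}
Let $X$ be a smooth hypersurface of degree $3\leq d\leq8$ or a smooth quartic double $n$-fold, of dimension $n\geq2$.
\begin{enumerate}
\item Suppose that $n$ is odd. There is $\varepsilon>0$ such that every $v\in\Knum(\cC)$ with
\[
 |Z(v)|\geq1/\varepsilon,\qquad \dist(v,\Pi)\leq\varepsilon|Z(v)|
\]
is the class of a $\sigma$-semistable object. This object can be chosen stable unless $Z(v)$ lies on one of finitely many rays.
\item For every $n$, there is a nonempty open cone in $\Knum(\cC)_\R$ in which every lattice point of sufficiently large norm is the class of a $\sigma$-stable object.
\end{enumerate}
In particular, the number of classes of stable objects with $|Z|\leq t$ grows like $t^{\rk\Knum(\cC)}$, up to multiplicative constants.
\end{theorem}

The theorem includes the Gepner point of every smooth quintic threefold. There it gives a sufficient numerical condition for the existence of stable objects, of the kind sought for stable sheaves in \cite{DRY}.

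Our construction also controls the class of the object modulo algebraic equivalence. This has the following consequence.

\begin{theorem}\label{thm:components}
Let $X$ be a very general cubic sevenfold. For every $r\geq0$,
\[
 \frac{\#\pi_0\bigl(M_\sigma(v)\bigr)}{|Z(v)|^r}\longrightarrow\infty
 \qquad\text{as }|Z(v)|\longrightarrow\infty .
\]
\end{theorem}

These results do not settle the non-emptiness question completely. Our constants are not effective, and we do not decide whether the finite exceptional set in Theorem~\ref{thm:cubics} contains a nonzero class. The bound $d\leq8$ is used in Lemma~\ref{lem:euler}, and we do not treat higher degrees.

\subsection{Strategy of proof}

We cut $X$ by hyperplanes until the resulting category $\cC_0$ has fractional Calabi--Yau dimension in $(1,3/2]$. For cubics, this section is a cubic surface. The pushforward $V\colon\cC_0\to\cC$ preserves semistability by \cite{Wu,ALT}. In a short interval of phases, $\cC_0$ behaves like the category of representations of a wild quiver. A dimension count in the style of Kac and Schofield \cite{Kac,Schofield} shows that a suitable general object of large mass has no small subobject of nearly the same phase. This is analogous to the expander property of general quiver representations found by Reineke \cite{Reineke}. The two adjoints of $V$ transfer this property to $\cC$, so no deformation theory is needed in $\cC$ itself.

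To leave the image of $V$, we use an analogue of the elementary transformations by which Maruyama constructed stable bundles \cite{Maruyama}. Given a triangle $A\to B\to C$ in $\cC_0$ and a subobject $F$ of $V(C)$, we take the preimage $M$ of $F$ in $V(B)$. If $M$ were unstable, its first or its last Harder--Narasimhan factor would have at most half of its mass. The first factor maps nontrivially to $V(B)$, and the last receives a nonzero map from $V(A)$. The expander property excludes both cases.

Finally, we choose $C$ so that $V(C)$ is a classical generator. The classes of its subobjects then generate the Grothendieck group. This is how the argument reaches every class without a description of the lattice.

\subsection*{Contents}
In Section~\ref{sec:prelim}, we fix notation and state the results that we quote. In Section~\ref{sec:sections}, we compute the Euler form of the small linear sections. In Section~\ref{sec:versal}, we study general triangles on these sections. In Section~\ref{sec:modification}, we construct semistable objects of $\cC$. In Section~\ref{sec:applications}, we prove the three theorems.

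\section{Preliminaries}\label{sec:prelim}

In this section, we collect the facts about stability conditions \cite{Bridgeland,HLR}, graded factorizations \cite{Orlov,PV} and Gepner conditions \cite{Wu,ALT} that are used below.

\subsection{Bridgeland stability conditions}

Let $\cD$ be a triangulated category with a smooth proper enhancement, and let $\sigma=(\cP,Z)$ be a numerical stability condition on it. For an interval $I$, we write $\cP(I)$ for the category of objects whose Harder--Narasimhan (HN) factors have phases in $I$. Both $\cP((\phi,\phi+1])$ and $\cP([\phi,\phi+1))$ are hearts of bounded $t$-structures. The \emph{mass} $m(E)$ is the sum of $|Z|$ over the HN factors of $E$. If $I$ has length less than one and $0\neq E\in\cP(I)$, we let $\phi(E)\in I$ be the number with $Z(E)\in\R_{>0}e^{\pi\ii\phi(E)}$.

All our stability conditions have the following two properties. The first is support on the full numerical group, which gives
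\begin{equation}\label{eq:support}
 \|[E]\|\leq c_0\,m(E)\qquad\text{for all }E\in\cD .
\end{equation}
The second is the mass-Hom bound \cite[Definition~2.7 and Proposition~2.13]{HLR}. Together with Serre duality, it gives for each $C\in\cD$ a smallest constant $b(C)\geq0$ such that
\begin{equation}\label{eq:masshom}
 \sum_j\dim\Ext^j(C,E)\leq b(C)\,m(E),\qquad
 \sum_j\dim\Ext^j(E,C)\leq b(C)\,m(E)
\end{equation}
for all $E$. Clearly $b(C^{\oplus k})=k\,b(C)$.

A \emph{family} over a variety $S$ is an object of $\cD\otimes\operatorname{Perf}(S)$. We use the standard openness of phase conditions.

\begin{proposition}\label{prop:open}
Let $I$ be an open interval of length less than one. In a family over a smooth variety, the fibres belonging to $\cP(I)$ are parametrized by a Zariski open set.
\end{proposition}

This follows from the openness of noetherian hearts \cite[Proposition~3.3.2]{AP}, applied to stability conditions with rational central charge close to two rotations of $\sigma$. See \cite{BLMNPS,HLR} for this theory on noncommutative varieties.

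We write $\Kalg(\cD)$ for the quotient of $K_0(\cD)$ by the differences of fibres of families over connected varieties. It surjects onto $\Knum(\cD)$.

\subsection{Graded factorizations}

Let $W$ be a homogeneous polynomial of degree $d$ with an isolated critical point, in variables of weights $w_1,\dots,w_N$. A graded matrix factorization $E_0\to E_1\to E_0(d)$ of $W$ is a $\Z/2$-graded free module of finite rank with an odd homogeneous endomorphism $q_E$ such that $q_E^2=W$. Their homotopy category $\MF^\Z(W)$ is idempotent complete, smooth and proper. It is the graded singularity category of the hypersurface ring \cite{Orlov}, and it is classically generated by the twists $\kk(j)$ of the residue field \cite{KMV}. The grading shift $R=(1)$ satisfies $R^d\simeq[2]$, and the Serre functor is $R^{-\sum w_i}[N]$.

For a factorization $E$, set
\[
 p_E(t)=\sum_j\bigl(\dim(E_1\otimes\kk)_j-\dim(E_0\otimes\kk)_j\bigr)t^j
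 \in\Z[t]/(t^d-1).
\]
Then $p_{RE}=t^{-1}p_E$. Suppose that all weights equal one, or that $W=z^2+f_4$ with $z$ of weight two and $f_4$ a quartic in variables of weight one. The Riemann--Roch formula of \cite[Section~4]{PV} reads
\begin{equation}\label{eq:hrr}
 \chi(E,F)=\chi_1(E,F)+\frac1d\sum_\xi
 \frac{\overline{p_E(\xi)}\,p_F(\xi)}{\prod_i(1-\xi^{w_i})}.
\end{equation}
The sum runs over the $d$-th roots of unity with $\xi^{w_i}\neq1$ for all $i$. The term $\chi_1$ is the contribution of $\xi=1$. It depends only on the underlying ungraded factorizations, so it is unchanged when $R$ is applied to either argument. It vanishes if $N$ is odd. For $W=z^2+f_4$, the root $\xi=-1$ contributes nothing, because its fixed subspace has odd dimension.

Put $\zeta=e^{2\pi\ii/d}$. By \eqref{eq:hrr}, the $\zeta$-eigenspace of $R$ on the complexified numerical group has dimension at most one.

\subsection{Gepner conditions and coordinate restrictions}

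By a \emph{Gepner condition} on $\MF^\Z(W)$ we mean a numerical stability condition satisfying \eqref{eq:support}, \eqref{eq:masshom} and
\[
 R\,\cP(\phi)=\cP(\phi+2/d),\qquad Z(RE)=\zeta Z(E).
\]
Its central charge is a nonzero multiple of $E\mapsto p_E(\zeta^{-1})$. The Serre functor raises phases by $\sum_i(1-2w_i/d)$.

\begin{theorem}[{\cite{Wu,ALT}}]\label{thm:gepner}
The category of graded factorizations of a smooth hypersurface, or of a smooth quartic double $n$-fold, has a Gepner condition.
\end{theorem}

Let $x$ be a variable of weight $a$, and suppose that $W'=W|_{x=0}$ also has an isolated critical point. Restriction of scalars gives $V\colon\MF^\Z(W')\to\MF^\Z(W)$, with $V(\kk(j))=\kk(j)$ and $p_{VE}=(1-t^a)p_E$. Its left adjoint $U$ sets $x=0$, and its right adjoint is $U'=U(a)[-1]$. The unit and counit fit into triangles
\begin{equation}\label{eq:unit}
 E\longrightarrow VUE\longrightarrow E(-a)[1],\qquad
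 E(a)[-1]\longrightarrow VU'E\longrightarrow E .
\end{equation}

\begin{proposition}[{\cite[Proposition~3.1]{Wu}, \cite{ALT}}]\label{prop:restriction}
If $a\leq d/2$ and $(\cP,Z)$ is a Gepner condition on $\MF^\Z(W)$, then $(V^{-1}\cP,Z\circ V)$ is a Gepner condition on $\MF^\Z(W')$. The functor $V$ preserves HN filtrations and masses.
\end{proposition}

In \cite{Wu} this is stated for Fano hypersurfaces. That assumption serves only to identify the two smooth proper factorization categories with Kuznetsov components.

\section{Linear sections of small dimension}\label{sec:sections}

In this section, we choose two linear sections of $X$. The first has an Euler form with only two negative directions, and the second supplies explicit semistable objects.

From now on, $X$ is as in Theorem~\ref{thm:cone}, $W$ is its equation, $\cC=\MF^\Z(W)$, and $\sigma=(\cP,Z)$ is a Gepner condition. By Bertini's theorem, we may set general variables of weight one to zero until we reach the polynomial $W_0$ in the following table.
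\[
\begin{array}{c|c|c}
 X&W_0&s\\ \hline
 \text{cubic}&\text{cubic form in four variables}&4/3\\
 \text{quartic}&\text{quartic form in three variables}&3/2\\
 \text{degree }5\leq d\leq8&\text{binary form of degree }d&2-4/d\\
 \text{quartic double}&z^2+f_4(x_1,x_2,x_3)&3/2
\end{array}
\]
We then continue, also setting $z=0$ in the last case, until we reach $x^d$. This gives functors
\[
 \cC_1=\MF^\Z(x^d)\longrightarrow\cC_0=\MF^\Z(W_0)\xrightarrow{\ V\ }\cC .
\]
Proposition~\ref{prop:restriction} induces Gepner conditions on $\cC_0$ and $\cC_1$. We denote the slicing of $\cC_0$ by $\cP_0$, and all three central charges by $Z$.

The Serre functor of $\cC_0$ raises phases by the number $s$ in the table, and $6/5\leq s\leq3/2$. Hence, if $I$ is an open interval of length $1/2$, then
\begin{equation}\label{eq:hereditary}
 \Ext^j(E,F)=0\qquad\text{for }E,F\in\cP_0(I)\text{ and }j\neq0,1 .
\end{equation}
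Let $U$ and $U'$ now denote the left and right adjoints of the composite functor $V\colon\cC_0\to\cC$. Since $1-2/d\geq1/3$, repeated use of \eqref{eq:unit} gives, for $Y\in\cP([\alpha,\beta])$,
\begin{equation}\label{eq:gap}
\begin{aligned}
 \Cone(Y\to VUY)&\in\cP(\geq\alpha+1/3),\\
 \Cone(VU'Y\to Y)[-1]&\in\cP(\leq\beta-1/3).
\end{aligned}
\end{equation}

Set $L=K_0(\cC_1)$. The map $E\mapsto p_E$ identifies $L$ with the group of $p\in\Z[t]/(t^d-1)$ such that $p(1)=0$. Let
\[
 \Pi_1=\{p\in L_\R\mid p(\xi)=0\text{ for all $d$-th roots of unity }\xi\neq\zeta^{\pm1}\}.
\]
The central charge maps $\Pi_1$ isomorphically onto $\C$. Let $w_\phi\in\Pi_1$ be the vector with $Z(w_\phi)=e^{\pi\ii\phi}$. The image of $\Pi_1$ in $\Knum(\cC)_\R$ is $\Pi$, and we call its image in $\Knum(\cC_0)_\R$ the plane $\Pi_0$. We use the same letter for an element of $L$ and its images in the other Grothendieck groups.

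\begin{lemma}\label{lem:euler}
There is $\kappa>0$ such that the Euler form of $\cC_0$ is
\[
 \chi(u,v)=\kappa\operatorname{Re}\bigl(e^{-\pi\ii s/2}\,\overline{Z(u)}\,Z(v)\bigr)+\chi'(u,v),
\]
where $\chi'(u,v)=0$ if $u$ or $v$ lies in $\Pi_0$, and $\chi'(v,v)\geq0$ for all $v$.
\end{lemma}

\begin{proof}
For $0<\theta<2\pi$, we have $1-e^{-\ii\theta}=2\sin(\theta/2)\,e^{\ii(\pi-\theta)/2}$. Thus $\prod_i(1-\zeta^{-w_i})$ has argument $\pi s/2$, and the terms $\xi=\zeta^{\pm1}$ of \eqref{eq:hrr} add up to the first summand. Let $\chi'$ be the sum of the remaining terms. The functionals $p(\xi)$ occurring in $\chi'$ vanish on $\Pi_0$. So does $\chi_1$ in each argument, because $R-1$ is invertible on $\Pi_0$. It remains to prove the inequality.

In the first and last rows of the table, $\cC_0$ is a subcategory of the derived category of a del Pezzo surface. There
\[
 \chi(v,v)=\rk(v)^2+2\rk(v)\ch_2(v)-c_1(v)^2 .
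\]
By the Hodge index theorem, this form has negative index two. It is negative definite on $\Pi_0$, since $\cos(\pi s/2)<0$. It is therefore nonnegative on $\ker Z$, which is orthogonal to $\Pi_0$. This gives $\chi'(v,v)\geq0$.

For a ternary quartic, $\chi_1=0$ and $\chi'(v,v)=p_v(-1)^2/32$.

For a binary form, the coefficient of $|p_v(e^{-\ii\theta})|^2$ in \eqref{eq:hrr} has real part a positive multiple of $-\cos\theta$. For the roots occurring in $\chi'$ we have $4\pi/d\leq\theta\leq2\pi-4\pi/d$. Since $d\leq8$, these real parts are nonnegative. To treat $\chi_1$, write $W_0=\ell_1\cdots\ell_d$ and let $L_i$ be the factorization $(\ell_i,W_0/\ell_i)$. By Orlov's decomposition \cite{Orlov}, the $L_i$ and the $\kk(j)$ generate $K_0(\cC_0)$. The form $\chi_1$ vanishes on $\kk(j)$, as $\sum_{j=0}^{d-1}[\kk(j)]=0$. The $L_i$ are orthogonal exceptional objects with $p_{L_i}=1-t$. Substituting in \eqref{eq:hrr} gives
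\[
 \chi_1(L_i,L_j)=\delta_{ij}-\frac1d ,
\]
which is positive semidefinite.
\end{proof}

\begin{lemma}\label{lem:chords}
There is $\psi_0\in\R$ with the following property. For every $\psi\in\psi_0+\frac1d\Z$, there are semistable objects $T_1,\dots,T_{d-1}\in\cC_1$, each of phase $\psi$ or $\psi+1/d$, whose classes form a basis of $L$. For $\psi<\phi<\psi+1/d$, all coordinates of $w_\phi$ in this basis are positive.
\end{lemma}

\begin{proof}
The Serre functor of $\cC_1$ raises phases by $1-2/d<1$. By Serre duality all HN filtrations split, so every indecomposable object is semistable. The twists of the modules $\C[x]/(x^j)$, $0<j<d$, are indecomposable and realize all classes $t^a-t^b$ with $a\neq b$ in $\Z/d$. Their central charges are the chords $z_a-z_b$ of a regular $d$-gon with vertices $z_a=z_0\zeta^{-a}$. The phases of these chords form a coset $\psi_0+\frac1d\Z$.

The chords of phases $\psi$ and $\psi+1/d$ form a zigzag path through all vertices. Their classes are therefore a basis of $L$, and we let the $T_i$ be suitable even shifts of the corresponding objects. Summing over the chords of phase $\psi$, and using the reflection of the polygon which reverses them, we obtain
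\[
 \sum|z_a-z_b|\,(t^a-t^b)=2\sum_{a\in\Z/d}\operatorname{Re}(e^{-\pi\ii\psi}z_a)\,t^a\in\Pi_1 .
\]
This vector is a positive multiple of $w_\psi$. The same holds for $\psi+1/d$, and $w_\phi$ is a positive combination of $w_\psi$ and $w_{\psi+1/d}$.
\end{proof}

\section{Versal triangles}\label{sec:versal}

In this section, we work in $\cC_0$. We deform a morphism while keeping its cone fixed, and we bound the subobjects of a general deformation, following the method of \cite{Kac,Schofield}.

Fix norms on $L_\R$ and $\Knum(\cC_0)_\R$. For $\phi\in\R$ and $\varepsilon>0$, set
\[
 \cN(\phi,\varepsilon)=\Bigl\{e\in L\Bigm| |Z(e)|>\frac1\varepsilon,\quad
 \Bigl\|\frac{e}{|Z(e)|}-w_\phi\Bigr\|<\varepsilon\Bigr\}.
\]
These sets are nonempty. Our goal in this section is the following statement.

\begin{proposition}\label{prop:narrow}
Let $\phi\in\R$ and $0<\delta<1/6$, and put $J=(\phi-\delta,\phi+\delta)$.
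\begin{enumerate}
\item For small $\varepsilon$, every $e\in\cN(\phi,\varepsilon)$ is the class in $\Kalg(\cC_0)$ of an object of $\cP_0(J)$.
\item Every $C\in\cP_0((\phi,\phi+1/3))$ fits into a triangle $A\to B\to C$ with $A,B\in\cP_0(J)$, such that $[A]\in\Kalg(\cC_0)$ lies in the image of $L$.
\item The category $\cP_0(J)$ contains a classical generator of $\cC_0$.
\end{enumerate}
\end{proposition}

\begin{definition}
A triangle $A\xrightarrow{u}B\to C$ is \emph{versal} if, for every $y\in\Ext^1(B,A)$, there is a natural transformation $\tau\colon\mathrm{id}\to[1]$ of functors on $\cC_0$ with
\[
 \tau_B=u[1]\circ y,\qquad \tau_A=y\circ u .
\]
The \emph{defect} of the triangle is
\[
 \rho=b(C)+\dist([A],\Pi_0)+\dist([B],\Pi_0).
\]
\end{definition}

\begin{lemma}\label{lem:versal}
Let $I'$ and $I''$ be open subintervals of an open interval of length $1/2$. Let $A_0\to B_0\to C$ be a triangle with $A_0\in\cP_0(I')$ and $B_0\in\cP_0(I'')$. There is a versal triangle $A\to B\to C$ with $A\in\cP_0(I')$, $B\in\cP_0(I'')$ and $[A]=[A_0]$ in $\Kalg(\cC_0)$.
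\end{lemma}

\begin{proof}
Represent $B_0$ by a factorization with differential $q$ which contains $A_0$ as a subfactorization with quotient $C$. The complex $\mathfrak a=\Hom^\bullet(B_0,A_0)$ is a nonunital dg subalgebra of $\Hom^\bullet(B_0,B_0)$, and it is finite dimensional in each degree. Consider the affine scheme
\[
 S=\{a\in\mathfrak a^1\mid (q+a)^2=W_0\}.
\]
A point $a$ defines a factorization $B_a$ with a subfactorization $A_a$ and the same quotient $C$. The tangent space $T_aS$ is the space of closed elements of degree one in $\Hom^\bullet(B_a,A_a)$. The obstructions at $a=0$ lie in $H^2(\mathfrak a)=\Ext^2(B_0,A_0)$, which vanishes by \eqref{eq:hereditary}. Hence $S$ is smooth at $0$.

Choose a countable algebraically closed subfield $k_0\subset\C$ containing the coefficients of $W_0$ and $q$. The connected component $S^\circ$ of the smooth locus of $S$ containing $0$ is defined over $k_0$. By Proposition~\ref{prop:open}, a very general point $a\in S^\circ(\C)$ satisfies $A_a\in\cP_0(I')$ and $B_a\in\cP_0(I'')$. It is also generic over $k_0$. Put $A=A_a$ and $B=B_a$.

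Let $D$ be a derivation of $\C$ over $k_0$, acting on the coefficients of polynomial matrices. For any factorization $E$ of $W_0$, differentiating $q_E^2=W_0$ shows that $D(q_E)$ is closed. For a closed morphism $f\colon E\to F$ of degree zero, differentiating $q_Ff=fq_E$ gives
\[
 D(q_F)f-fD(q_E)=D(f)q_E-q_FD(f).
\]
Thus $\tau_E=[D(q_E)]$ is a natural transformation $\mathrm{id}\to[1]$.

Represent $y\in\Ext^1(B,A)$ by a vector in $T_aS$. Since $a$ is generic, this vector is a $k_0$-derivation from the function field $k_0(S^\circ)\subset\C$ to $\C$. In characteristic zero it extends to a derivation $D$ of $\C$. Then $D(q+a)$ is the given vector, so $\tau_B=u[1]\circ y$ and $\tau_A=y\circ u$.
\end{proof}

\begin{lemma}\label{lem:expansion}
There is a constant $c$ with the following property. Let $I$ be an open interval of length $1/2$, and let $A\to B\to C$ be a versal triangle of defect $\rho$ with $A,B\in\cP_0(I)$. Let $K,Q\in\cP_0(I)$ be nonzero objects with $\phi(K)\geq\phi(Q)-1/20$.
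\begin{enumerate}
\item If there is a triangle $K\to B\to Q$, then $m(Q)\leq c\rho$.
\item If there is a triangle $K\to A\to Q$, then $m(K)\leq c\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), consider the composite
\[
 \Ext^1(B,A)\longrightarrow\Ext^1(K,A)\longrightarrow\Ext^1(K,B)\longrightarrow\Ext^1(K,Q).
\]
It sends $y$ to $K\to B\xrightarrow{\tau_B}B[1]\to Q[1]$, which vanishes by naturality of $\tau$. The first and last arrows are surjective, because $\Ext^2(Q,A)$ and $\Ext^2(K,K)$ vanish by \eqref{eq:hereditary}. The cokernel of the middle arrow embeds in $\Ext^1(K,C)$. Using \eqref{eq:hereditary} again, we obtain
\begin{equation}\label{eq:upper}
 -\chi(K,Q)\leq\dim\Ext^1(K,Q)\leq\dim\Ext^1(K,C)\leq b(C)\,m(K).
\end{equation}

We estimate the left side by Lemma~\ref{lem:euler}. Objects of $\cP_0(I)$ satisfy $|Z|\geq m/\sqrt2$. The number $\phi(K)-\phi(Q)+s/2$ lies in $[11/20,5/4]$, where $\cos(\pi\,\cdot)\leq-1/7$. Hence
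\[
 -\chi(K,Q)\geq\frac\kappa{14}\,m(K)\,m(Q)-\chi'(K,Q).
\]
By Lemma~\ref{lem:euler} and \eqref{eq:support}, there is a fixed constant $c_1$ such that
\[
 \chi'(K,Q)=\chi'(K,B)-\chi'(K,K)\leq c_1\,m(K)\dist([B],\Pi_0).
\]
Combining these inequalities with \eqref{eq:upper} and dividing by $m(K)$ proves (1).

In case (2), the composite
\[
 \Ext^1(B,A)\longrightarrow\Ext^1(B,Q)\longrightarrow\Ext^1(A,Q)\longrightarrow\Ext^1(K,Q)
\]
vanishes for the same reason. The outer arrows are surjective because $\Ext^2(B,K)=\Ext^2(Q,Q)=0$, and the cokernel of the middle one embeds in $\Ext^2(C,Q)$. Thus $-\chi(K,Q)\leq b(C)\,m(Q)$. We also have
\[
 \chi'(K,Q)=\chi'(A,Q)-\chi'(Q,Q)\leq c_1\,m(Q)\dist([A],\Pi_0).
\]
Dividing by $m(Q)$ now proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
(1) Suppose first that $\psi<\phi<\psi+1/d$ with $\psi$ as in Lemma~\ref{lem:chords}. For small $\varepsilon$, every $e\in\cN(\phi,\varepsilon)$ has positive coordinates in the basis $[T_i]$. The image in $\cC_0$ of the corresponding direct sum is an object $E_0\in\cP_0([\psi,\psi+1/d])$ of class $e$. Apply Lemma~\ref{lem:versal} to the triangle $E_0\to E_0\to0$, with $I'=I''$ an open interval of length $1/2$ containing $[\psi,\psi+1/d]$. We obtain a versal triangle $E\to E\to0$ with $[E]=e$ and defect $\rho=O(\varepsilon|Z(e)|)$.

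If $E$ is not semistable, its HN filtration gives a triangle $K\to E\to Q$ to which both parts of Lemma~\ref{lem:expansion} apply. Then $|Z(e)|\leq2c\rho$, which is impossible for small $\varepsilon$. Thus $E$ is semistable, and its phase lies in $J$ for small $\varepsilon$.

If $\phi\in\psi_0+\frac1d\Z$, choose $\phi_\pm=\phi\pm\delta'$ outside this coset, with $0<\delta'<\delta/2$. The vector $w_\phi$ is a positive combination of $w_{\phi_+}$ and $w_{\phi_-}$. Given $\varepsilon'$, every $e\in\cN(\phi,\varepsilon)$ is therefore a sum of elements of $\cN(\phi_+,\varepsilon')$ and $\cN(\phi_-,\varepsilon')$, provided $\varepsilon$ is small. Apply the first case to $\phi_\pm$ and $\delta/2$, and take a direct sum.

(2) Choose $e\in\cN(\phi,\varepsilon)$ and $A_0\in\cP_0(J)$ of class $e$. Apply Lemma~\ref{lem:versal} to $A_0\to A_0\oplus C\to C$, with $I'=J$ and $I''=(\phi-\delta,\phi+1/3)$. In the resulting versal triangle, let $K\to B\to Q$ be the HN truncation with $K\in\cP_0(\geq\phi+\delta)$ and $Q\in\cP_0(J)$. If $K\neq0$, then $m(Q)\leq c\rho$ by Lemma~\ref{lem:expansion}(1), or trivially if $Q=0$. As $\varepsilon\to0$, we have
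\[
 \frac{\rho}{|Z(e)|}\longrightarrow0,\qquad \frac{Z(B)}{|Z(e)|}\longrightarrow e^{\pi\ii\phi}.
\]
For small $\varepsilon$ this forces $\phi(K)<\phi+\delta$, a contradiction. Hence $B\in\cP_0(J)$.

(3) By (2), a thick subcategory containing $\cP_0((\alpha,\beta))$, where $\alpha<\beta$, also contains $\cP_0((\alpha,\beta+1/3))$. By iteration and shifts, the thick closure of $\cP_0(J)$ is $\cC_0$. A classical generator of $\cC_0$ is thus built from finitely many objects of $\cP_0(J)$, and we take their direct sum.
\end{proof}

\section{Semistable modifications}\label{sec:modification}

In this section, we construct semistable objects of $\cC$ by modifying pushforwards of versal triangles. The next theorem is the main step of the paper.

\begin{theorem}\label{thm:modification}
Fix $\phi_0\in\R$, an object $G_0\in\cP_0((\phi_0,\phi_0+1/3))$, and finitely many triangles
\[
 F_i\longrightarrow V(G_0)\longrightarrow F_i'
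\]
in $\cC$. There is $\varepsilon>0$ with the following property. Let $e\in\cN(\phi_0,\varepsilon)$, let $k_i\geq0$ be integers with $\sum_ik_i\leq\varepsilon|Z(e)|$, and set
\[
 \gamma=e+\sum_ik_i[F_i]\in\Kalg(\cC).
\]
Let $\phi$ be the phase of $Z(\gamma)$ closest to $\phi_0$. If
\begin{equation}\label{eq:phases}
 F_i\in\cP(\geq\phi),\qquad F_i'\in\cP(\leq\phi+1)\qquad\text{for all }i,
\end{equation}
then $\gamma$ is the class of a $\sigma$-semistable object of phase $\phi$. If both inequalities in \eqref{eq:phases} are strict, the object is stable.
\end{theorem}

After rotating $\sigma$, we may assume that $\phi_0=0$. We fix $\delta=10^{-3}$ for the rest of this section. We first transfer Lemma~\ref{lem:expansion} from $\cC_0$ to $\cC$.

\begin{lemma}\label{lem:transfer}
Let $A\to B\to C$ be a versal triangle of defect $\rho$, with $A,B\in\cP_0((-\delta,\delta))$. Suppose that $\mu>0$ satisfies
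\[
 |Z(A)-\mu|\leq\delta\mu,\qquad |Z(B)-\mu|\leq\delta\mu,\qquad c\rho\leq\mu/3 .
\]
Then, for every $Y\in\cP((-\delta,\delta))$ with $m(Y)\leq0.51\,\mu$,
\[
 \Hom(Y,VB)=0,\qquad \Hom(VA,Y)=0 .
\]
\end{lemma}

\begin{proof}
Consider the additive function $\lambda(E)=\operatorname{Im}\bigl(e^{\pi\ii/4}\,\overline{Z(E)}\bigr)$. On a semistable object of phase $\theta$ it equals $|Z(E)|\sin\pi(1/4-\theta)$. It is thus nonnegative on phases in $[-3/4,1/4]$ and nonpositive on phases in $[1/4,5/4]$. If all phases of $E$ lie in $[-\delta,\delta]$, then
\begin{equation}\label{eq:lambda}
 0.996\,m(E)\leq\sqrt2\,\lambda(E)\leq1.004\,m(E).
\end{equation}

Suppose that $\Hom(Y,VB)\neq0$. By \eqref{eq:gap}, $UY\in\cP_0(\geq-\delta)$. Let $UY\to Y_0$ be its HN truncation to phases at most $\delta$. The adjoint morphism $UY\to B$ factors through a nonzero morphism $Y_0\to B$.

Let $H=\Cone(Y\to VY_0)$. By the octahedral axiom, $H$ is an extension of $\Cone(Y\to VUY)$ and an object of $\cP(>1+\delta)$. Thus its phases are at least $1/3-\delta$ by \eqref{eq:gap}. It is also an extension of $VY_0$ and $Y[1]$, so its phases are at most $1+\delta$. Hence $\lambda(H)\leq0$, that is,
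\[
 \lambda(Y_0)\leq\lambda(Y).
\]

Let $K$ and $Q$ be the image and the cokernel of $Y_0\to B$ in the heart $\cP_0((-3/4,1/4])$. The object $K$ is a nonzero quotient of $Y_0$ and a subobject of $B$. Therefore
\[
 K\in\cP_0([-\delta,\delta]),\qquad Q\in\cP_0([-\delta,1/4]).
\]
Since $\lambda$ is nonnegative on this heart, $\lambda(K)\leq\lambda(Y_0)\leq\lambda(Y)$. By \eqref{eq:lambda}, $m(K)\leq0.52\,\mu$. From $Z(Q)=Z(B)-Z(K)$ we obtain
\[
 \operatorname{Re}Z(Q)\geq0.47\,\mu,\qquad |\operatorname{Im}Z(Q)|\leq0.003\,\mu .
\]
In particular, $Q\neq0$ and $|\phi(Q)|<1/100$. Lemma~\ref{lem:expansion}(1) gives $m(Q)\leq\mu/3$, a contradiction.

For the second vanishing, use $\lambda'(E)=\operatorname{Im}\bigl(e^{\pi\ii/4}Z(E)\bigr)$. It is nonnegative on phases in $[-1/4,3/4]$, is nonpositive on phases in $[-5/4,-1/4]$, and satisfies \eqref{eq:lambda}. By \eqref{eq:gap}, $U'Y\in\cP_0(\leq\delta)$. Let $Y_0\to U'Y$ be its HN truncation to phases at least $-\delta$. A nonzero morphism $VA\to Y$ gives a nonzero morphism $A\to Y_0$. As before, the phases of $\Cone(VY_0\to Y)[-1]$ lie in $[-1-\delta,\delta-1/3]$, so $\lambda'(Y_0)\leq\lambda'(Y)$.

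Let $K$ and $Q$ now be the kernel and the image of $A\to Y_0$ in the heart $\cP_0([-1/4,3/4))$. Then
\[
 K\in\cP_0([-1/4,\delta]),\qquad 0\neq Q\in\cP_0([-\delta,\delta]),\qquad m(Q)\leq0.52\,\mu .
\]
It follows that $\operatorname{Re}Z(K)\geq0.47\,\mu$ and $|\phi(K)|<1/100$. This contradicts Lemma~\ref{lem:expansion}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modification}]
By Proposition~\ref{prop:narrow}(2), we can fix a triangle $A_1\to B_1\to G_0$ with $A_1,B_1\in\cP_0((-\delta,\delta))$ and $[A_1]=e_1$ for some $e_1\in L$. Put $k=\sum_ik_i$ and $\mu=|Z(e)|$.

For small $\varepsilon$, Proposition~\ref{prop:narrow}(1) applies to $e-ke_1$. It gives $E\in\cP_0((-\delta,\delta))$ of that class. Apply Lemma~\ref{lem:versal} to the triangle
\[
 E\oplus A_1^{\oplus k}\longrightarrow E\oplus B_1^{\oplus k}\longrightarrow G_0^{\oplus k}.
\]
We obtain a versal triangle $A\to B\to G_0^{\oplus k}$ with $A,B\in\cP_0((-\delta,\delta))$ and $[A]=e$. Its defect is $O(\varepsilon\mu)$, and each of $Z(A)$, $Z(B)$ and $Z(\gamma)$ equals $\mu+O(\varepsilon\mu)$. The implied constants depend only on the fixed data. For small $\varepsilon$, the hypotheses of Lemma~\ref{lem:transfer} therefore hold, and moreover $|Z(\gamma)-\mu|\leq\delta\mu$ and $|\phi|<\delta$.

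Set $F=\bigoplus_iF_i^{\oplus k_i}$ and $F'=\bigoplus_i(F_i')^{\oplus k_i}$, and define
\[
 M=\Cone\bigl(VB\to V(G_0)^{\oplus k}\to F'\bigr)[-1].
\]
The octahedral axiom gives two triangles
\begin{equation}\label{eq:sandwich}
 VA\longrightarrow M\longrightarrow F,\qquad
 F'[-1]\longrightarrow M\longrightarrow VB .
\end{equation}
The first shows that $[M]=\gamma$. By \eqref{eq:phases}, it also shows that the phases of $M$ are greater than $-\delta$. The second shows that they are less than $\delta$. In particular, $m(M)\leq1.02\,\mu$.

Suppose that $M$ is not semistable. Its first HN factor $M'$ has phase greater than $\phi$, and its last HN factor $M''$ has phase less than $\phi$. By \eqref{eq:phases},
\begin{equation}\label{eq:vanishing}
 \Hom(M',F'[-1])=0,\qquad \Hom(F,M'')=0 .
\end{equation}
By \eqref{eq:sandwich}, both composites $M'\to M\to VB$ and $VA\to M\to M''$ are then nonzero. But $m(M')+m(M'')\leq m(M)$, so one of $M'$ and $M''$ has mass at most $0.51\,\mu$. This contradicts Lemma~\ref{lem:transfer}. Hence $M$ is semistable of phase $\phi$.

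Suppose finally that the inequalities in \eqref{eq:phases} are strict. Then \eqref{eq:vanishing} also holds for any exact sequence $0\to M'\to M\to M''\to0$ in $\cP(\phi)$. The same argument shows that $M'$ and $M''$ cannot both be nonzero, so $M$ is stable.
\end{proof}

\section{Numerical classes and connected components}\label{sec:applications}

In this section, we show that Theorem~\ref{thm:modification} reaches enough classes, and we deduce the results stated in the introduction.

\subsection{Subobjects of a generator}

The following observation is a variant of the argument of \cite[Lemma~6.1]{Wu}.

\begin{lemma}\label{lem:subobjects}
Let $\cA$ be the heart of a bounded $t$-structure on $\cC$, and let $G\in\cA$ be a classical generator of $\cC$. Then $K_0(\cC)$ is generated by the classes of subobjects of $G$ in $\cA$.
\end{lemma}

\begin{proof}
The objects of $\cA$ with a finite filtration by subquotients of $G$ form a Serre subcategory. The objects of $\cC$ with cohomology in this subcategory form a thick subcategory containing $G$, which must be $\cC$. Thus subquotients of $G$ generate $K_0(\cC)$. The class of a subquotient is a difference of the classes of two subobjects.
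\end{proof}

Write $\Lambda=\Knum(\cC)$, and fix $\phi_0\in\R$. By Proposition~\ref{prop:narrow}(3), there is a classical generator $G_0$ of $\cC_0$ in $\cP_0((\phi_0,\phi_0+1/3))$. The thick closure of $G=V(G_0)$ contains every $\kk(j)$, so $G$ is a classical generator of $\cC$. It belongs to both hearts
\[
 \cA^+=\cP((\phi_0,\phi_0+1]),\qquad \cA^-=\cP([\phi_0,\phi_0+1)).
\]
For each sign, Lemma~\ref{lem:subobjects} gives finitely many subobjects $F_i^\pm\subset G$ in $\cA^\pm$ whose classes $f_i^\pm$ generate $\Lambda$. Consider the triangles
\[
 F_i^\pm\longrightarrow G\longrightarrow G/F_i^\pm .
\]
Only finitely many HN factors occur in them. Hence there is $\theta>0$ such that \eqref{eq:phases} holds for the $F_i^+$ if $\phi\in[\phi_0,\phi_0+\theta)$, and for the $F_i^-$ if $\phi\in(\phi_0-\theta,\phi_0]$. In both cases the inequalities are strict when $\phi\neq\phi_0$. Let $\varepsilon_0$ be a constant for which Theorem~\ref{thm:modification} holds for both lists.

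\subsection{Non-emptiness}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
(1) Since $n$ is odd, $W$ has an odd number of variables and $\chi_1=0$ on $\cC$. By \eqref{eq:hrr}, a numerical class is determined by the values $p(\xi)$ occurring there. Pushforward from $\cC_1$ multiplies each of these values by a nonzero constant. Thus the image $\Lambda'$ of $L$ has finite index $h$ in $\Lambda$. Fix a linear section $\Lambda_\R\to L_\R$ which takes $\Pi$ to $\Pi_1$. Every element of $\Lambda'$ has a lift to $L$ at bounded distance from its image under this section.

Fix $\phi_0$ and use the notation above. Let $v\in\Lambda$ be such that $|Z(v)|$ is large and $v/|Z(v)|$ is close to $w_{\phi_0}$. The phase $\phi$ of $Z(v)$ then satisfies $|\phi-\phi_0|<\theta$. Choose the sign $+$ if $\phi\geq\phi_0$ and the sign $-$ otherwise. Since the $f_i^\pm$ generate $\Lambda/\Lambda'$, there are integers $0\leq k_i<h$ with
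\begin{equation}\label{eq:coset}
 v-\sum_ik_if_i^\pm\in\Lambda' .
\end{equation}
Lift this element to $e\in L$ as above. Then $e\in\cN(\phi_0,\varepsilon_0)$ and $\sum_ik_i\leq\varepsilon_0|Z(e)|$. By Theorem~\ref{thm:modification}, $v$ is the class of a semistable object, which is stable if $\phi\neq\phi_0$.

This proves the assertion for all large $v$ such that $v/|Z(v)|$ lies in a neighbourhood of $w_{\phi_0}$. Finitely many of these neighbourhoods cover the circle $\{w_\phi\}\subset\Pi$. Their union contains $v/|Z(v)|$ whenever $\dist(v,\Pi)\leq\varepsilon|Z(v)|$ and $\varepsilon$ is small. This proves (1).

(2) Fix any $\phi_0$, and set $f=\sum_if_i^+$. Choose $\phi_1>\phi_0$ close to $\phi_0$, then a small $\alpha>0$, and put $u=w_{\phi_1}+\alpha f\in\Lambda_\R$. Let $v\in\Lambda$ satisfy $\|v-\mu u\|<\beta\mu$ for some $\mu>0$, where $\beta>0$ is to be chosen. Take $e\in L$ at bounded distance from $\mu w_{\phi_1}$. Since the $f_i^+$ generate $\Lambda$, we can write
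\[
 v-e-\lfloor\alpha\mu\rfloor f=\sum_ik_i'f_i^+,\qquad k_i'\in\Z,\quad |k_i'|\leq c_2(\beta\mu+1),
\]
where $c_2$ is independent of $\alpha$, $\beta$ and $\mu$. If $\beta$ is small compared with $\alpha$ and $\mu$ is large, the integers $k_i=\lfloor\alpha\mu\rfloor+k_i'$ are nonnegative. With these choices, $e\in\cN(\phi_0,\varepsilon_0)$ and $\sum_ik_i\leq\varepsilon_0|Z(e)|$, and the phase of $Z(v)$ lies in $(\phi_0,\phi_0+\theta)$. Theorem~\ref{thm:modification} gives a stable object of class $v$. This proves (2).

For the last assertion, the lower bound follows from (2) and the upper bound from \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubics}]
In these cases $\chi_1=0$, and only $\xi=\zeta^{\pm1}$ occur in \eqref{eq:hrr}. Hence $\Lambda_\R=\Pi$, and $Z$ embeds $\Lambda$ as a lattice in $\C$. The hypotheses of Theorem~\ref{thm:cone}(1) therefore exclude only finitely many classes.
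\end{proof}

\subsection{Connected components}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The Griffiths group of codimension-four cycles on a very general cubic sevenfold has infinite rank \cite{AC}. The Chern character identifies $\Kalg(\Db(X))_\Q$ with the group of rational cycles modulo algebraic equivalence. The exceptional line bundles contribute a summand of finite rank. Thus $\Kalg(\cC)_\Q$ is infinite dimensional.

Fix $r$ and $\phi_0$. By Lemma~\ref{lem:subobjects}, we may enlarge the two lists $F_i^\pm$ so that the first $r+1$ members of each are linearly independent in $\Kalg(\cC)_\Q$ modulo the image of $L_\Q$. Let $\theta$ and $\varepsilon_0$ be the constants for the enlarged lists. Take $v$, the sign and the $k_i$ as in the proof of Theorem~\ref{thm:cone}(1).

Condition \eqref{eq:coset} still holds if, for $1\leq i\leq r+1$, we replace $k_i$ by $k_i+hj_i$ with
\[
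 j_i\in\Z,\qquad 0\leq j_i\leq\varepsilon_1|Z(v)| .
\]
For a small constant $\varepsilon_1$, Theorem~\ref{thm:modification} applies to each of these choices. We obtain at least $(\varepsilon_1|Z(v)|)^{r+1}$ semistable objects of numerical class $v$ and of the same phase, with pairwise distinct classes in $\Kalg(\cC)$.

The class in $\Kalg(\cC)$ is constant on each connected component of the moduli stack, and hence of its good moduli space. These objects therefore lie on distinct components of $M_\sigma(v)$. Covering the circle of phases by finitely many neighbourhoods, we obtain a constant $c_3>0$ such that
\[
 \#\pi_0\bigl(M_\sigma(v)\bigr)\geq c_3\,|Z(v)|^{r+1}
\]
for all large $v$. This proves the theorem.
\end{proof}

\begin{remark}
The Griffiths group of a very general quintic threefold also has infinite rank \cite{Clemens}. The same proof gives the conclusion of Theorem~\ref{thm:components} at its Gepner point, along any sequence of classes with $|Z(v)|\to\infty$ and $\dist(v,\Pi)=o(|Z(v)|)$.
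\end{remark}

\begin{remark}
For odd-dimensional cubics and quartic double fivefolds, each component of the stability manifold is a single $\widetilde{\mathrm{GL}}_2^+(\R)$-orbit \cite[Theorem~1.3]{Wu}. For these varieties, Theorems~\ref{thm:cubics} and~\ref{thm:components} therefore hold throughout the component of $\sigma$ and its images under autoequivalences. We make no claim about other components.
\end{remark}

\end{document}
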